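\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dfc}{def}

\title{Limit law of the site perimeter of directed animals on the square and triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove central and local limit theorems for the site perimeter of a uniform directed animal of area $n$, with fluctuations of order exactly $\sqrt n$. They hold for every finite source, on the square and triangular lattices and on their half lattices. Bacher computed the mean perimeter on the square lattice, and left the triangular lattice open. The central limit theorem extends to the number of occurrences of any finite pattern. In particular, a large directed animal seen from a uniform site has a local limit; its existence was a question of H\'enard, Maurel-Segala and Singh. The proofs use heaps of dominoes and rest on the fact that pattern counts are almost additive under the product of heaps.
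\end{abstract}

\section{Introduction}

Consider the vertices $(x,y)\in\bZ^2$ such that $x+y$ is even. We call $x$ the \emph{column} and $y$ the \emph{height} of the vertex. In the \emph{square lattice}, the vertex $(x,y)$ has edges to its two \emph{children} $(x\pm1,y+1)$. In the \emph{triangular lattice}, it has a third child $(x,y+2)$. Keeping only the columns $x\geq0$ gives the corresponding \emph{half lattice}. A \emph{directed animal}, or simply \emph{animal}, of source $S\neq\emptyset$ is a finite set $A\supseteq S$ of vertices, called \emph{sites}, each of which can be reached from $S$ by an oriented path inside $A$. Its \emph{area} is $|A|$.

The number $a(n)$ of animals of source $\{(0,0)\}$ and area $n$ is classical \cite{dhar,gouyou,betrema}. On the square and triangular lattices respectively, the series $A(z)=\sum_{n\geq1}a(n)z^n$ satisfies:
\begin{equation}\label{eq:area}
1+2A(z)=\sqrt{\frac{1+z}{1-3z}},\qquad 1+2A(z)=\frac1{\sqrt{1-4z}}.
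\end{equation}

Other parameters are much harder to handle. The one that governs directed percolation is the \emph{site perimeter} $p(A)$, the number of vertices outside $A$ that are children of a site of $A$. Related to it are the number $j(A)$ of pairs of \emph{adjacent sites} $(x\pm1,y)$, and the number $\ell(A)$ of \emph{loops}, which are such pairs together with a site at $(x,y+1)$.

On the square lattice, Bousquet-M\'elou \cite{bousquet} found the average number of loops. She also found the joint generating function of the area and a one-sided variant of the perimeter. Bacher \cite{bacher} then computed the averages of $p$, $j$ and $\ell$ for every one-line source, with or without walls, proving a conjecture of Conway \cite{conway}. These averages are asymptotic to $3n/4$, $n/4$ and $n/9$. On the triangular lattice he obtained $n/5$ and $n/20$ for $j$ and $\ell$, but his bijections do not reach the perimeter.

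More recently, H\'enard, Maurel-Segala and Singh \cite{hms} constructed the limit of a large animal seen from its source. They left open the existence of a limit seen from a uniform site, for which Bacher's averages are a first step. Gaussian laws for the perimeter are known in column-convex and similar families of polyominoes \cite{louchard}. For unrestricted directed animals, we know of no earlier law of large numbers for $p$.

\bigskip

In this paper we go from averages to limit laws. We show, for instance, that the number $a(n,p)$ of single-source animals of area $n$ and site perimeter $p$ on the square lattice satisfies, uniformly in $p$,
\begin{equation}\label{eq:intro}
a(n,p)=\frac{3^n}{\pi\sigma\sqrt6\,n}\biggl(\exp\Bigl(-\frac{(p-3n/4)^2}{2\sigma^2n}\Bigr)+o(1)\biggr)
\end{equation}
for some $\sigma>0$. Our main result, Theorem~\ref{thm:main}, gives a Gaussian limit for \emph{every} parameter that counts finite patterns. It covers both lattices, full or half, and every source, and it says exactly when the limit is degenerate. The constants are obtained as limits: we have no closed form for $\sigma$, nor for the mean perimeter on the triangular lattice.

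Like Bacher, we use Viennot's heaps of dominoes \cite{viennot}. The difficulty is that an animal is deformed when it is dropped on another, so that patterns are created and destroyed. We prove that this typically affects only $n^{1/2-\gamma}$ patterns, for some $\gamma>0$. Each affected pattern yields two disjoint paths in the animal obtained by turning the heap upside down. A renewal argument bounds the probability of such paths, but only gives the exponent $1/2$. The gain comes from a construction at many scales.

\bigskip

Section~2 collects what we need about heaps. Section~3 proves the estimate on disjoint paths. In Section~4, we state the main theorem and establish almost additivity. The limit laws are derived in Section~5, and Section~6 applies them to particular parameters.

\section{Heaps of dominoes}

We treat both lattices at once. The letters $c,C,\eta$ denote positive constants that may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-q})$ for every $q$.

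\subsection{Basics}

We refer to \cite{viennot,betrema,bacher} for the notions below. A \emph{heap} is a finite poset of \emph{pieces}, each lying in a column $x(u)\in\bZ$. Two pieces are \emph{concurrent} if their columns differ by at most $1$. Concurrent pieces must be comparable, and these comparisons must generate the order. Any finite set of vertices is a heap, with concurrent vertices ordered by height. A heap is \emph{strict} if, between any two pieces of the same column, there is a piece of an adjacent column. \emph{On the square lattice, we only count strict heaps.}

The product $K\cdot R$ is the disjoint union of $K$ and $R$, where each piece of $R$ is put above the concurrent pieces of $K$. If $K$ is an \emph{ideal} (a downward closed subset) of $H$, then $H=K\cdot(H\setminus K)$. A \emph{factor} is a difference of two ideals; factors of strict heaps are strict. The \emph{cone} of a piece $w$ is the set of pieces $u\geq w$.

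A \emph{chain} is an increasing sequence of pieces, each concurrent to the next. In its \emph{length}, a step counts $1$ if it changes column and $2$ otherwise. Let $L(z,u)$ be the greatest length of a chain from $z$ to $u$, or $-\infty$ if there is none. It can be computed in any factor containing $z$ and $u$. On the square lattice, we always choose longest chains that change column at each step, which strictness allows.

A \emph{pyramid} is an animal with a single source $o$, its \emph{root}, placed at $(0,0)$ unless stated otherwise. Pyramids correspond bijectively to heaps with a single minimal piece: the piece $u$ is the site $(x(u),L(o,u))$. We write $\hgt(P)$ for the greatest height of a site of $P$, $\wid(P)$ for the number of occupied columns, and $J(P)$ for the number of occupied columns $x\leq0$. A \emph{half-pyramid} is a pyramid with $J=1$. If $U$, $V$ and $U\cdot V$ are pyramids, then:
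\begin{equation}\label{eq:subadd}
\hgt(U\cdot V)\leq\hgt(U)+\hgt(V)+2.
\end{equation}

A product $K\cdot R$ of strict heaps fails to be strict exactly when a minimal piece of $R$ lies in the column of a maximal piece of $K$. On the square lattice, let $[K\cdot R]$ be the strict heap obtained by deleting these pieces of $R$. It still has $K$ as an ideal, and it has the same minimal pieces as $K\cdot R$. If $K$ has $m$ maximal pieces, at most $m$ pieces are deleted, and $R$ is determined by $K$ and $[K\cdot R]$ up to $2^m$ choices. On the triangular lattice, we set $[K\cdot R]=K\cdot R$.

\subsection{Pyramids and half-pyramids}

Let $t=1/3$ on the square lattice and $t=1/4$ on the triangular lattice. The \emph{mass} of a family of heaps is the sum of $t^{|H|}$ over the family. Let $\alpha_n$ and $d_n$ be the masses of the pyramids and half-pyramids of area $n$, with $\alpha_0=1$. Let $d_{n,j}$ be the mass of the pyramids of area $n$ with $J=j$.

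We use two classical facts \cite{betrema}. First, the generating function $D$ of half-pyramids satisfies $D=z(1+D+D^2)$ on the square lattice and $D=z(1+D)^2$ on the triangular lattice. In both cases $D(t)=1$. Second, the pyramids with $J=j$ are, in a unique way, the products
\begin{equation}\label{eq:forest}
T_0\cdot T_1\dotsm T_{j-1},
\end{equation}
where $T_i$ is an arbitrary half-pyramid rooted in column $-i$. Thus, \emph{the pyramids with a given $J$ have mass $1$, and mass is a probability under which the $T_i$ are independent and identically distributed}. Random half-pyramids of unspecified area always have this distribution.

\begin{lemma}\label{lem:mass}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\alpha_n=cn^{-1/2}(1+O(1/n))$ and $d_n\sim c'n^{-3/2}$.
\item The half-pyramids of width at most $m$ have mass $m/(m+2)$.
\item Uniformly in $j$, we have $d_{n,j}=jd_n(e^{-cj^2/n}+o(1))$ and $d_{n,j}\leq Cjd_ne^{-c'j^2/n}$. In particular, for $\varepsilon>0$, the pyramids of area $n$ and width above $n^{1/2+\varepsilon}$ have negligible mass.
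\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows by singularity analysis \cite{flajolet}. On the triangular lattice, the generating function in (ii) is $\varphi_{m-1}/\varphi_m-1$, where $\varphi_0=1$, $\varphi_1=1-z$ and $\varphi_m=\varphi_{m-1}-z\varphi_{m-2}$. The square case is obtained by substituting $z/(1+z)$ for $z$ \cite[Section~3.2]{bacher}. As $\varphi_m(1/4)=(m+2)/2^{m+1}$, we get (ii).

Lagrange inversion gives $d_{n,j}=\frac jn\Prob(\xi_1+\dots+\xi_n=-j)$. Here, the $\xi_i$ are independent, with law $(\frac13,\frac13,\frac13)$ or $(\frac14,\frac12,\frac14)$ on $\{-1,0,1\}$. The first estimate of (iii) is the local limit theorem. For the second, one of the two halves of the sum is at most $-j/2$; we apply Hoeffding's inequality to it and the local limit theorem to the other. The claim on widths follows by reflection.
\end{proof}

\subsection{Irreducible pyramids}

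Let $\be=(1,1)$ on the square lattice and $\be=(0,2)$ on the triangular lattice. The \emph{top} of a finite set $X$ of vertices is the rightmost of its highest vertices. Let $\lambda(X)$ be the top of $X$ plus $\be$. If $Y$ is a pyramid or is empty, set:
\[X\circ Y=X\cup(\lambda(X)+Y).\]

\begin{definition}
A non-root site $s$ of a pyramid $P$ is a \emph{pinch} if it is the only site at its height and $s=\lambda(X)$, where $X$ is the set of sites of smaller height. A pyramid with no pinch is \emph{irreducible}.
\end{definition}

No edge rises more than $\be$ does. Hence, every path of $P$ leaving $X$ goes through the pinch, and $P=X\circ Y$ for a pyramid $Y$. The pinches of $X\circ Y$ are those of $X$, the site $\lambda(X)$, and those of $Y$. Therefore, each pyramid is in a unique way a $\circ$-product of irreducible ones. This is a variant of the cutting at single-site levels studied in \cite{hms}, and we use it as Kesten \cite{kesten} used irreducible bridges.

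\begin{lemma}\label{lem:irr}
The irreducible pyramids of area $n$ have mass $d_n$. Those of width greater than $k$ have mass $O(1/k)$.
\end{lemma}

\begin{proof}
If $I$ is their generating function, unique factorization and \eqref{eq:forest} give $1/(1-I)=1+A=1/(1-D)$. So $I=D$, and the total mass is $1$. Let $\rho$ be the mass of those of width at most $k$, and $m=\lfloor k/2\rfloor$. The mass of all pyramids of width at most $k$ is at most $1/(1-\rho)$. By \eqref{eq:forest}, it is at least $\sum_{j=1}^m(m/(m+2))^j\geq e^{-2}m$. Thus $1-\rho\leq e^2/m$.
\end{proof}

\section{Disjoint paths in irreducible pyramids}

Fix an integer $h_0\geq0$. Let $\cS_k$ be the set of irreducible pyramids of width between $k$ and $k^3$ that contain two disjoint paths, each starting at height at most $h_0$ and ending at height at least $k$. This section improves the bound of Lemma~\ref{lem:irr} for such pyramids.

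\begin{proposition}\label{prop:split}
There is $\delta\in(0,1]$ such that $\cS_k$ has mass $O(k^{-1-\delta})$.
\end{proposition}

We will insert material under a pyramid of $\cS_k$ while keeping it irreducible. This multiplies the mass by $k^\delta$, and the two paths allow us to find the place of the insertion afterwards.

\subsection{Blocks}

Let $j\geq8$. A \emph{block} is a sequence of $j$ independent random half-pyramids, and its height is that of the product \eqref{eq:forest}. It is \emph{narrow} if all its half-pyramids have width at most $j$, which has probability at least $e^{-2}$. Let $\tau_j$ be a median of the height of a block conditioned to be narrow. A narrow block is \emph{low} if its height is at most $\tau_j$, and \emph{high} if its height is at least $\tau_j$. Both events have probability at least $e^{-2}/2$.

By Lemma~\ref{lem:mass}(i), if $C$ is large, a block contains a half-pyramid of area above $Cj^2$ with probability less than $e^{-2}/4$. Since the height is at most twice the area, we have:
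\[j-1\leq\tau_j\leq Cj^3.\]
Let $g$ be the height at which a piece dropped in column $-j$ lands on the block.

\begin{lemma}\label{lem:g}
There is $c_0>0$ such that $\Prob(g>\tau_j)\geq c_0$ for all $j\geq8$.
\end{lemma}

\begin{proof}
Fix $J\in(2j,3j]$. By Lemma~\ref{lem:mass}(ii), the following holds with probability at least $c$: the block $T_0,\dots,T_{j-1}$ is high, all of $T_j,\dots,T_{J-1}$ have width at most $6j$, and one of $T_j,\dots,T_{2j-1}$ has width above $3j$. The rightmost column of the product then lies in $[j,5j)$.

A piece in column $j$ belongs to some $T_i$ with $i\geq j$. A chain from the root of $T_i$ to this piece meets every column of the first block. So the piece is above that whole block, and its height exceeds $\tau_j$.

Summing over $J$ and reflecting, we obtain a mass at least $cj$ of pyramids with $j<J\leq5j$ whose lowest site in column $-j$ has height above $\tau_j$. The mass of all such pyramids is $4j\,\Prob(g>\tau_j)$.
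\end{proof}

We now fix a multiple $\Lambda$ of $4$ such that $\Lambda/4$ independent trials, each of success probability $c_0$, give at least three successes with probability at least $1-2^{-42}$.

\subsection{Forks}

Informally, a fork has two distant prongs. The right one ends at a marked site, and the left one rises slightly higher.

\begin{definition}
Let $C_1\geq1$. A \emph{fork of scale $j$} is a pyramid $G$ with a marked site $s=(x_s,y_s)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $s-\be$ is the top of the set of sites of $G\setminus\{s\}$ in the columns $x>x_s-\Lambda j$;
\item $\hgt(G)\leq y_s+2\tau_j+4$;
\item $\wid(G)\leq C_1j$ and $\hgt(G)\leq C_1j^3$;
\item $G$ has no pinch of height at most $y_s$.
\end{enumerate}
\end{definition}

By (a), the site $s$ has no child in $G$. Also, $\wid(G)>\Lambda j$, as $s$ would otherwise be a pinch.

\begin{lemma}\label{lem:fork}
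If $C_1$ is large enough, the forks of scale $j$ have mass at least $c_1$, for some $c_1>0$ independent of $j$.
\end{lemma}

\begin{proof}
Let $K=2\Lambda+3$. Condition $K$ consecutive blocks to be low, and let $M$ be a median of the height of their product. By \eqref{eq:subadd}, $M=O(j^3)$. Among these products, keep those of height at most $M$, and truncate them to their first $J$ half-pyramids, where $(K-1)j<J\leq Kj$. This gives a mass at least $cj$ of pyramids of height at most $M$ and width in $((K-1)j,(K+1)j]$.

Each of them, or else its mirror image, has its top at least $(\Lambda+1)j$ columns to the right of its leftmost column. After reflecting when needed, we have a family $\mathcal X$ of mass at least $cj$ with this further property.

Take $X\in\mathcal X$ and let $s=\lambda(X)$. Extend the product \eqref{eq:forest} of $X$ by $K+2$ new blocks. With probability at least $c$, they are all low and the product of the middle $K$ has height at least $M$. Assume this is the case, and let $X_i$ be the pyramid obtained after adding $i$ half-pyramids. All new sites lie in the columns $x\leq x_s-\Lambda j$.

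As $\hgt(X_{(K+1)j})\geq M+j\geq y_s$, there is a first index $i_0\in[1,(K+1)j]$ with $\hgt(X_{i_0})\geq y_s$. For $i_0\leq i\leq i_0+j$, the half-pyramids added between $X_{i_0-1}$ and $X_i$ come from at most two low blocks. By \eqref{eq:subadd}:
\[y_s\leq\hgt(X_i)\leq y_s+2\tau_j+4.\]
Thus, $G=X_i\cup\{s\}$ satisfies (a), (b) and (c), if $C_1$ is large. The site $s$ is not a pinch of $G$, since it has no child and $\hgt(X_i)\geq y_s$.

The marked pyramid $(G,s)$ and the number $J(X)=O(j)$ determine $X$ and the added half-pyramids. There are $j+1$ values of $i$, so the pairs $(G,s)$ obtained have mass at least $c\cdot j\cdot j/j=cj$.

Finally, write $G=U\circ G'$ by cutting at the last pinch below $s$; if there is none, let $U$ be empty and $G'=G$. Then $(G',s)$ is a fork. Since $J(U)\leq C_1j$, the possible $U$ have mass at most $1+C_1j$. The lemma follows.
\end{proof}

If $(G,s)$ is a fork of scale $j$ and $Y$ is a pyramid, let $G\oplus Y=G\cup(s+Y)$. We only use this operation when:
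\begin{equation}\label{eq:graft}
Y\text{ has no site }(x,y)\text{ with }x\leq1-\Lambda j\text{ and }y\leq2\tau_j+6.
\end{equation}
By (a) and (b), the sets $G\setminus\{s\}$ and $s+Y$ are then disjoint, and every edge between them ends at $s$. In particular, $s+Y$ is the set of sites reachable from $s$.

\begin{lemma}\label{lem:graft}
Assume \eqref{eq:graft}. If $Y$ is irreducible and $\hgt(Y)\geq\hgt(G)$, then $G\oplus Y$ is irreducible.
\end{lemma}

\begin{proof}
Up to height $y_s$, this pyramid coincides with $G$, so it has no pinch there. A higher pinch $s'$ would lie on a path from $s$ to the top of $s+Y$. Then $s'$ and its parent $s'-\be$ would both be in $s+Y$, and $s'$ would be a pinch of $s+Y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

Let $k$ be large. A \emph{scale} is a power of two $j\in[8,k^{1/4}]$. There are $N=\frac14\log_2k+O(1)$ scales. A pyramid $X$ \emph{clears} the scale $j$ if it has no site with $x\leq-\Lambda j/2$ and $y\leq2\tau_j+6$.

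\emph{Most pyramids clear many scales.} Fix $J(X)$. If $J(X)\leq\Lambda j/2$, the scale $j$ is cleared. Otherwise, the $T_i$ with $\Lambda j/4\leq i<\Lambda j/2$ form $\Lambda/4$ blocks. Concatenating chains, we see that each site with $x\leq-\Lambda j/2$ has height at least the sum of the variables $g$ of these blocks. As $3\tau_j>2\tau_j+6$, the scale is cleared as soon as three of them exceed $\tau_j$.

Different scales use disjoint sets of half-pyramids. So the probability of clearing fewer than $N/2$ scales is at most $2^N2^{-21N}=O(k^{-5})$. Summing over $J\leq k^3$, the pyramids of $\cS_k$ for which this happens have mass $O(k^{-2})$. We discard them.

\emph{Insertion.} For each remaining $X\in\cS_k$, select once and for all at least $c\log k$ cleared scales, with successive ratios at least $8C_1$. Choose any subset $j_1>\dots>j_m$ of them, and a fork $G_i$ of each scale $j_i$. Set:
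\[P=G_1\oplus(G_2\oplus\dotsb(G_m\oplus X)\dotsb).\]
The forks after $G_i$ have total width at most $j_i/4$, and $X$ clears $j_i$. Hence \eqref{eq:graft} holds at each step. All sites of the forks have height $O(k^{3/4})<k$ in $P$, while $\hgt(X)\geq k$. By Lemma~\ref{lem:graft}, $P$ and all the intermediate pyramids are irreducible. Moreover, $\wid(P)\geq k$.

\emph{Recovering $X$.} Fix $P$ and a path in $P$ from the root to height at least $k$. In any representation of $P$ as above, the root of $X$ lies on this path. More generally, it lies on every path that starts lower than it and ends at height at least $k$. Suppose that, in two representations, the heights of the roots of $X$ differ by more than $h_0$. The two disjoint paths of the lower $X$ would then both contain the higher root, which is absurd. So there are at most $h_0+1$ choices for the root of $X$, and this root determines $X$.

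\emph{Recovering the forks.} Fix the root of $X$ as well. If $m>0$, the union of the forks has width in $(\Lambda j_1,2C_1j_1]$. This identifies $j_1$ among the selected scales. Suppose that $G\oplus Y=G'\oplus Y'$ are two representations, with marked sites $s\neq s'$. Both sites lie on every path from the root of $P$ to that of $X$, so we may assume that $s\in s'+Y'$.

The sites of $s'+Y'$ of height at most $y_s$ belong to $G$. They are no higher than the root of $X$, so they are within $j_1/4$ columns of $s'$, and thus within $j_1/2$ columns of $s$. The parent $s-\be$ of $s$ is one of them. By (a), $s$ is a pinch of $s'+Y'$, which contradicts irreducibility. Therefore $s=s'$, $Y=Y'$ and $G=G'$. By induction, all forks are determined.

\emph{Counting.} For a given $X$, Lemma~\ref{lem:fork} shows that the sum of $t^{|P|}$ over all choices is at least $t^{|X|}(1+c_1)^{c\log k}\geq t^{|X|}k^\delta$, for some $\delta\in(0,1]$. Each $P$ is obtained at most $h_0+1$ times, and the possible $P$ have mass $O(1/k)$ by Lemma~\ref{lem:irr}. This proves the proposition. \qed

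\section{Local parameters of directed animals}

\subsection{Notations and results}

\begin{definition}
A \emph{pattern} is a finite nonempty set $\Pi$ of vertices. Let $N_\Pi(A)$ be the number of translates of $\Pi$ contained in $A$. A \emph{local parameter} $F$ is a finite real linear combination of functions $N_\Pi$.
\end{definition}

By inclusion-exclusion, counting the translates of a finite configuration of occupied and vacant vertices, with at least one occupied, gives a local parameter. Hence the area, $p$, $j$ and $\ell$ are local parameters. On the half lattice, $p$ is the external perimeter of \cite{bacher}.

From now on, we fix $F$ and an integer $r\geq1$ that bounds all differences of coordinates within its patterns. Constants may depend on $F$, on the source, and on the order of the moment considered. Let $\Sigma=\{0,\be,\dots,r\be\}$. We call $F$ \emph{aperiodic} if it takes integer values and $F(\Sigma\circ W_1)-F(\Sigma\circ W_2)=1$ for some pyramids $W_1,W_2$ of equal area. We write $\cN$ for a standard normal variable.

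\begin{theorem}\label{thm:main}
Let $F$ be a local parameter on the square or triangular lattice. There are constants $\mu$ and $\sigma\geq0$ such that the following holds. Let $S$ be any finite source, and let $A_n$ be uniform among the animals of source $S$ and area $n$, on the full lattice or on the half lattice.
\begin{enumerate}[label=(\roman*)]
\item The variable $(F(A_n)-\mu n)/\sqrt n$ converges in law to $\sigma\cN$.
\item On the full lattice, for every integer $q\geq1$, there is $\eta>0$ such that:
\[\E\bigl[(F(A_n)-\mu n)^q\bigr]=\E\bigl[(\sigma\sqrt n\,\cN)^q\bigr]+O(n^{q/2-\eta}).\]
\item We have $\sigma=0$ if and only if $F(P)-F(P')$ is bounded over all pairs of pyramids $P,P'$ of equal area.
\item If $F$ is aperiodic, then $\sigma>0$ and, uniformly in $m\in\bZ$:
\[\Prob(F(A_n)=m)=\frac1{\sigma\sqrt{2\pi n}}\biggl(\exp\Bigl(-\frac{(m-\mu n)^2}{2\sigma^2n}\Bigr)+o(1)\biggr).\]
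\end{enumerate}
\end{theorem}

The proof is in Section~5. The rest of this section measures the deformation of a pyramid dropped on another.

\begin{definition}
A \emph{link} in a heap is a triple $(u,u',h)$. Here, $u\neq u'$ are pieces, and $x(u')-x(u)$ and $h$ are integers of $[-r,r]$ with the same parity. A piece $z$ \emph{fits} the link if $L(z,u')=L(z,u)+h$, both sides being finite.

In a pyramid $P$ of root $o$, the link is a \emph{defect at $w$} if $w\leq u$ or $w\leq u'$, and exactly one of $o$ and $w$ fits it. Let $\dfc(P)$ be the maximum, over all pieces $w$, of the number of defects at $w$.
\end{definition}

Given $z$ and $u$, there are $O(1)$ links $(u,u',h)$ that $z$ fits. In particular, $\dfc(P)=O(|P|)$.

\begin{lemma}\label{lem:cut}
If a pyramid $P$ is a product $X_1\dotsm X_m$ of pyramids, rooted in any columns, then:
\[\Bigl|F(P)-\sum_{i=1}^mF(X_i)\Bigr|\leq Cm\dfc(P).\]
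\end{lemma}

\begin{proof}
A defect in an ideal of $P$ is a defect in $P$, so it suffices to treat $m=2$. Let $w$ be the root of $X_2$. The occurrences of a pattern inside $X_1$ are the same in $X_1$ and in $P$. Consider now a tuple of pieces that contains some $u\in X_2$ and forms an occurrence of the pattern in exactly one of the animals $P$ and $X_2$. Heights in these animals are given by $L(o,\cdot)$ and $L(w,\cdot)$. So one of the links from $u$ to another piece of the tuple, with the difference $h$ prescribed by the pattern, is a defect at $w$. Each defect arises from $O(1)$ such tuples.
\end{proof}

\begin{theorem}\label{thm:cut}
There is $\gamma>0$ such that, if $P$ is a uniform pyramid or a uniform half-pyramid of area $n$, then $\E[\dfc(P)^q]=O(n^{q/2-\gamma})$ for every integer $q\geq1$.
\end{theorem}

\subsection{Turning a heap over}\label{sec:turn}

Let $(u,u',h)$ be a defect at $w$. For each piece $z$ below $u$ or $u'$, define:
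\[y^*(z)=\max\{L(z,u),\,L(z,u')-h\},\qquad z^*=\bigl(x(z)-x(u),\,y^*(z)\bigr).\]
The parity of $h$ ensures that $z^*$ is a vertex. We have $y^*(z)\geq L(z,z')+y^*(z')$, so the map $z\mapsto z^*$ is injective and reverses the order of concurrent pieces. Say that $z$ has \emph{type $u$} if the first term attains the maximum, and \emph{type $u'$} if the second does. A piece fits the link exactly when it has both types.

\begin{lemma}\label{lem:paths}
We have $y^*(u)=0$ and $y^*(u')=-h$. There are two disjoint longest chains, joining $o$ and $w$ to $u$ and $u'$ in some order, whose images under $z\mapsto z^*$ are lattice paths when read backwards.
\end{lemma}

\begin{proof}
Let $z$ have type $u$, and let $z'$ lie on a longest chain from $z$ to $u$. Then:
\[L(z,z')+L(z',u)=y^*(z)\geq L(z,z')+y^*(z').\]
So $z'$ has type $u$, equality holds, and the image of the chain is a path. The same is true for $u'$. Applying this to the piece that fits the link gives the first claim.

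The other piece $z\in\{o,w\}$ lacks one type, say $u$. Take a longest chain from $z$ to $u'$. If a piece $z'$ of this chain had type $u$, we would get $y^*(z)=L(z,z')+L(z',u)\leq L(z,u)$, which is false. This chain is thus disjoint from any longest chain from the fitting piece to $u$.
\end{proof}

Let $M$ be a factor containing $u$ and $u'$, all of whose pieces are below $u$ or $u'$. By the same argument, its image $M^*$ is an animal of source $\{u^*,u'^*\}$. Let $B$ be the triangle of vertices with $|x|\leq y+2r$ and $y\leq r$. It contains $u^*$ and $u'^*$, so
\[M^\sharp=M^*\cup B\]
is a pyramid of root $(0,-2r)$. Its pinches are higher than $B$, since each row of $B$ above the root has several sites. The pyramid $M^\sharp$ determines $M$ and the link up to horizontal translation and $O(1)$ choices. We take $h_0=3r$ in the definition of $\cS_k$.

\subsection{Defects in one column}

The column of a link $(u,u',h)$ is that of $u$. The next proof is a heap version of Kac's moment method.

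\begin{lemma}\label{lem:column}
Let $\varepsilon>0$. The pyramids of area $n$ in which some column contains more than $n^\varepsilon$ defects at the same piece $w$ have negligible mass.
\end{lemma}

\begin{proof}
Let $P$ be such a pyramid. Some $z\in\{o,w\}$ fits at least half of these defects. Among those, we can find $cn^\varepsilon$ whose values $L(z,u)$ differ pairwise by more than $2r$. Order them by increasing value and drop the first. We are left with $N\geq cn^\varepsilon-1$ defects. No piece of any of them is below $w$, or below a piece of an earlier one.

Let $Z$ be the mass of all heaps in the columns $[-n,n]$. It is finite, since such a heap is a product of at most $2n+1$ pyramids of width at most $2n+1$. The heaps $H$ among them with no maximal piece in column $0$ have mass at least $(1-t)Z$. For such an $H$, form $H\cdot P$. This heap is strict in the square case, and $P$ is the cone of $o$ in it.

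Choose $q$ of the $N$ defects, in order. In $H\cdot P$, let $K_i$ be the ideal generated by $w$ and the pieces of the first $i$ chosen defects, and let $M_i=K_i\setminus K_{i-1}$. Then:
\[H\cdot P=K_0\cdot M_1\dotsm M_q\cdot R,\]
and $M_i$ contains both pieces of the $i$th defect. These factors, marked with $o$ and with the links, determine $H$, $P$ and the chosen defects.

The possible $R$ have mass at most $Z$. The heap $K_0$ is an upside-down pyramid in $2n+1$ columns, and $o$ is one of its $n$ highest pieces in column $0$. So the possible marked $K_0$ have mass at most $n(2n+1)^2$.

We claim that the possible marked $M_i$, with the link in a given column, have mass $O(\log n)$. The two chains of Lemma~\ref{lem:paths} start in $K_0$ and end in $M_i$. Each enters $M_i$ at the lowest piece of some column of $M_i$, since a lower piece of that column could otherwise be inserted in the chain. So $M_i^*$ contains two disjoint paths from $B$, each ending at the highest site of a column of $M_i^*$.

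Write $M_i^\sharp=X\circ Y$ with $X$ irreducible. The two paths cannot both go through a pinch, so one of them ends in $X$. Therefore, $Y$ misses a column of $X$. It follows that $Y$ is empty, or that $Y$ or its mirror image has $J\leq\wid(X)$. Given $X$, the possible $Y$ thus have mass at most $1+2\wid(X)$. Finally, Lemma~\ref{lem:irr} gives:
\[\sum_{X\text{ irreducible},\ \wid(X)\leq Cn}t^{|X|}\bigl(1+2\wid(X)\bigr)=O(\log n).\]
This proves the claim.

Let $\rho$ be the mass to be bounded. Summing over the column, we find:
\[(1-t)Z\binom{\lfloor cn^\varepsilon\rfloor-1}q\rho\leq n(2n+1)^3(C\log n)^qZ.\]
As $q$ is arbitrary, $\rho$ is negligible.
\end{proof}

\subsection{Distant defects}

Let $k=\lfloor n^{3/(6+2\delta)}\rfloor$, with $\delta$ as in Proposition~\ref{prop:split}. Note that $k^2=o(n)$ and $n=o(k^3)$. A link $(u,u',h)$ is \emph{distant} if it is a defect at some $w$ with $|x(w)-x(u)|\geq k$.

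\begin{lemma}\label{lem:far}
In a uniform pyramid or half-pyramid of area $n$, the expected number of distant links is $O(k\log^2n)$.
\end{lemma}

\begin{proof}
Given $P$ and a distant link, write $P=K\cdot R$, where $K$ is the ideal generated by $u$ and $u'$. Translate so that $x(u)=0$. We turn $K$ over and put $R$ back on it:
\[Q=[K^\sharp\cdot R].\]
Each minimal piece of $R$ is concurrent to a piece of $K$, so $Q$ is a pyramid. The ideal $K^\sharp$ of $Q$ is generated by $B$ and $o^*$. Hence $|Q|=n+O(1)$, and the pair $(Q,o^*)$ determines $P$ and the link up to $O(1)$ choices.

Write $Q=X\circ Y$ with $X$ irreducible. The disjoint paths of Lemma~\ref{lem:paths} go from $B$ to $w^*$ and to $o^*$, which is higher. They cannot both contain a pinch, so $w^*\in X$. The site $w^*$ is at least $k$ columns away from the root of $Q$, hence at least $k$ rows above it. If the path to $o^*$ leaves $X$, it does so from a highest site of $X$. This shows that $X\in\cS_k$.

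We distinguish the cases $|Y|\geq k^2$ and $|Y|<k^2$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:irr}, the possible $Q$ have mass at most:
\[Ck^{-1-\delta}\max_{i\geq k^2}\alpha_i+Cn^{-3/2}\sum_{i<k^2}\alpha_i=O(k^{-2-\delta}+kn^{-3/2})=O(kn^{-3/2}).\]
For pyramids, there are $O(n)$ choices of $o^*$, and we conclude by dividing by $\alpha_n$.

A half-pyramid with $i$ pieces in column $0$ is a product of $i$ half-pyramids with one piece in that column. The latter have mass $t(1+D(t))\leq2/3$. Up to a negligible mass, we may thus assume that $i\leq\log^2n$. Then $o^*$ is among the $O(\log^2n)$ lowest pieces of one of the $3r+1$ leftmost columns of $Q$. We conclude by dividing by $d_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Define $\gamma>0$ by $3/(6+2\delta)=1/2-2\gamma$. By Lemmas~\ref{lem:column} and~\ref{lem:mass}(iii), outside an event of negligible probability, we have both:
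\[\dfc(P)\leq n^{1/2+2\varepsilon},\qquad\dfc(P)\leq2kn^\varepsilon+\#\{\text{distant links}\}.\]
By Lemma~\ref{lem:far}, $\E[\dfc(P)^q]=O\bigl(n^{(q-1)(1/2+2\varepsilon)}\,n^{1/2-2\gamma+\varepsilon}\bigr)$. It remains to take $\varepsilon=\gamma/(2q)$.
\end{proof}

\section{Asymptotic results}

We now prove Theorem~\ref{thm:main}. Let $P_n$ be a uniform pyramid of area $n$, with $P_0$ empty.

\subsection{A recurrence for pyramids}

We cut a marked pyramid into three independent ones, much as Aldous \cite{aldous} does for random trees. A \emph{triple} $(X,Y,Z)$ consists of three pyramids, where $X$ and $Y$ may be empty. If $X$ is nonempty, it also includes the choice of a side of $X$, left or right. Triples have generating function $\Phi(A)$, where:
\[\Phi(A)=(1+2A)(1+A)A.\]
Root $Y$ and $Z$ in the first vacant column on the chosen side of $X$, or in column $0$ if $X$ is empty. Form $X\cdot Y\cdot Z$ and mark the root of $Z$.

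On the triangular lattice, this is a bijection onto pyramids with a marked piece. Indeed, $Z$ is the cone of the marked piece, and $Y\cdot Z$ is the cone of the lowest piece of the same column. On the square lattice, the product is strict unless $Y$ has a maximal piece in its root column; in that case, we delete this piece. The triples of total area $n$ are then in bijection with the marked pyramids of area $n$ or $n-1$.

Take a uniform triple of total area $n$. Let $n_1,n_2,n_3$ be the areas of its parts, and let $P'$ be the resulting pyramid, of area $n'$. Given their areas, the parts are independent and uniform. Given $n'$, the pyramid $P'$ is uniform. By Lemma~\ref{lem:cut} and Theorem~\ref{thm:cut}, for each $q$ there is $\eta>0$ such that:
\begin{equation}\label{eq:rec}
F(P')=F(X)+F(Y)+F(Z)+\Delta_n,\qquad\|\Delta_n\|_q=O(n^{1/2-\eta}).
\end{equation}

We analyze this by the method of moments, as is done for Quicksort-type recurrences \cite{hwang}. For a real sequence $v$ with $v_0=0$, set:
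\[(\cR v)_n=\E[v_{n'}-v_{n_1}-v_{n_2}-v_{n_3}],\qquad\bar v_n=\max_{i\leq n}|v_i|.\]

\begin{lemma}\label{lem:transfer}
Let $\beta\geq0$, $\beta\neq1$ and $\eta>0$.
\begin{enumerate}[label=(\alph*)]
\item If $(\cR v)_n=O(n^\beta+n^{-\eta}\bar v_n)$, then $v_n=O(n^{\max(\beta,1)})$.
\item If $(\cR v)_n=O(n^\beta)$ and $\beta<1$, then $v_n=an+O(n^\beta)$ for some constant $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta=1/3$ on the square lattice and $\vartheta=0$ on the triangular lattice, and let $b_n=\alpha_nv_n$. Triples weighted by $v_{n_1}+v_{n_2}+v_{n_3}$ have generating function $\Phi'(A)\sum_na(n)v_nz^n$. By \eqref{eq:area}, $\Phi'(A)=1+6z/(1-z/t)$. Since $6t=\frac32(1+\vartheta)$ and the triples of area $n$ have mass $O(\sqrt n)$, we get:
\[(n-1)(b_n+\vartheta b_{n-1})=\tfrac32(1+\vartheta)\sum_{i<n}b_i+O\bigl(\sqrt n\,|(\cR v)_n|\bigr).\]
Let $s_n=\sum_{i=1}^n(b_i+\vartheta b_{i-1})$ and $\varepsilon_n=|(\cR v)_n|+\bar v_n/n$. As $(1+\vartheta)\sum_{i<n}b_i=s_{n-1}+\vartheta b_{n-1}$, this reads, for $n\geq2$:
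\begin{equation}\label{eq:s1}
b_n+\vartheta b_{n-1}=s_n-s_{n-1}=\frac{3s_{n-1}}{2(n-1)}+O(n^{-1/2}\varepsilon_n).
\end{equation}
With $\pi_n=\prod_{i=2}^n\bigl(1+\frac3{2(i-1)}\bigr)=cn^{3/2}(1+O(1/n))$, we deduce:
\begin{equation}\label{eq:s2}
\frac{s_n}{\pi_n}-\frac{s_{n-1}}{\pi_{n-1}}=O(\varepsilon_n/n^2).
\end{equation}
Since $\vartheta<1$, we recover $b_n$ from \eqref{eq:s1} by a geometrically weighted sum. Therefore:
\[\bar v_n\leq Cn\Bigl(1+\sum_{i\leq n}\varepsilon_i/i^2\Bigr)+C\max_{i\leq n}\varepsilon_i.\]

For (a), we may assume $\eta\leq1$. Let $K_n=\max_{1\leq i\leq n}\bar v_i/i^{\max(\beta,1)}$. Treating the indices $i\leq i_0$ separately, we obtain $K_n\leq C(i_0)+Ci_0^{-\eta}K_n$. Taking $i_0$ large shows that $K_n$ is bounded.

For (b), part (a) gives $\varepsilon_n=O(n^\beta)$. By \eqref{eq:s2}, $s_n/\pi_n$ converges with error $O(n^{\beta-1})$. By \eqref{eq:s1}, $b_n+\vartheta b_{n-1}$ is a constant times $\sqrt n$, up to $O(n^{\beta-1/2})$. The same then holds for $b_n$, and we divide by $\alpha_n$.
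\end{proof}

\subsection{Single-source animals on the full lattice}\label{sec:moments}

By \eqref{eq:rec} and Lemma~\ref{lem:transfer}(b), $\E F(P_n)=\mu n+O(n^{1/2-\eta})$ for some $\mu$. Let $f(A)=F(A)-\mu|A|$. This is again a local parameter. Let $m_q(n)=\E[f(P_n)^q]$, with $m_0=1$, and let $U=f(X)+f(Y)+f(Z)$. Expanding the $q$th power of \eqref{eq:rec} for $f$ gives:
\begin{equation}\label{eq:mom}
\begin{split}
(\cR m_q)_n={}&\sum_{\substack{q_1+q_2+q_3=q\\q_1,q_2,q_3<q}}\binom q{q_1,q_2,q_3}\E\bigl[m_{q_1}(n_1)m_{q_2}(n_2)m_{q_3}(n_3)\bigr]\\
&+O\bigl(n^{-\eta}(n^{q/2}+\|U\|_q^q)\bigr).
\end{split}
\end{equation}
If $q$ is even, then $\|U\|_q^q\leq3^q\bar m_q(n)$.

For $q=2$, the sum in \eqref{eq:mom} is $O(n^{1-\eta})$. Lemma~\ref{lem:transfer}(a) gives $m_2(n)=O(n)$. Part (b) then gives $m_2(n)=\sigma^2n+O(n^{1-\eta})$ for some $\sigma\geq0$.

Let $g_q(n)=\E[(\sigma\sqrt n\,\cN)^q]$. Let $q\geq4$ be even, and assume that $m_i(n)=g_i(n)+O(n^{i/2-\eta})$ for $i\leq q-2$. In \eqref{eq:mom}, the terms with exponents $q-1$ and $1$ are $O\bigl(n^{1/2-\eta}\bar m_q(n)^{1-1/q}\bigr)$, so they fit in the error term. The other terms are $O(n^{q/2})$. Lemma~\ref{lem:transfer}(a) yields $m_q(n)=O(n^{q/2})$, and thus $\|U\|_q=O(\sqrt n)$.

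Now take $i=q-1$, and then $i=q$. As a sum of independent normal variables is normal, the sequences $g_i$ satisfy \eqref{eq:mom} with error $O(n^{i/2-1})$. Subtracting, we get $(\cR(m_i-g_i))_n=O(n^{i/2-\eta})$, where we may take $\eta<1/2$. Lemma~\ref{lem:transfer}(a) gives $m_i(n)=g_i(n)+O(n^{i/2-\eta})$.

By induction, statement (ii) of Theorem~\ref{thm:main} holds for $P_n$. Statement (i) follows, since a normal law is determined by its moments.

\subsection{Other sources}\label{sec:sources}

Let $B$ be a triangle of the same shape as in Section~\ref{sec:turn}, large enough to contain $S$. The map $A\mapsto A\cup B$ sends animals of source $S$ to pyramids. It is at most $2^{|B|}$-to-one and changes the area and $f$ by $O(1)$. The animals $S\circ Y$ show that at least $a(n-|S|)$ animals have source $S$ and area $n$. Hence the law of $A_n\cup B$ is at most $C$ times the sum of the laws of $P_n,\dots,P_{n+|B|}$. In particular, $\|f(A_n)\|_q=O(\sqrt n)$ for all $q$.

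Write $A_n\cup B=X\circ Y$ with $X$ irreducible, so that $B\subseteq X$. Given $A_n\cap X$, the pyramid $Y$ is uniform of area $n-|A_n\cap X|$. By Lemmas~\ref{lem:mass} and~\ref{lem:irr}, $\Prob(|X|>n^{1/4})=O(n^{-1/8})$. Moreover, $f(A_n)-f(Y)=O(|X|)$. H\"older's inequality on the exceptional event now gives $\|f(A_n)-f(Y)\|_q=O(n^{1/2-\eta})$. This proves (i) and (ii) on the full lattice.

\subsection{The half lattice}

\begin{lemma}\label{lem:indep}
The pair $(f(P_n),J(P_n))/\sqrt n$ converges in law to $(\sigma\cN,V)$, where $V$ is a Rayleigh variable independent of $\cN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass}(iii), $J(P_n)/\sqrt n$ has a Rayleigh limit and uniformly Gaussian tails. Bias the law of $P_n$ by $\binom{J-1}q$, and cut the product \eqref{eq:forest} at $q$ uniformly chosen places. We get $q+1$ pyramids, which are independent and uniform given their areas. The density of the biased law is bounded in $L^2$. By Lemma~\ref{lem:cut}, Theorem~\ref{thm:cut} and Section~\ref{sec:moments}, $f/\sqrt n$ still tends to $\sigma\cN$ under this law.

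Thus, any subsequential limit $(W,V)$ of the pair satisfies $\E[e^{i\theta W}V^q]=e^{-\sigma^2\theta^2/2}\,\E[V^q]$ for all $q$. As $V$ has all exponential moments, summing over $q$ shows that the joint characteristic function factorizes.
\end{proof}

\begin{lemma}\label{lem:small}
The sum of $t^{|T|}f(T)^2$ over the half-pyramids of area at most $n$ is $O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $m/2<|T|\leq m$, and let $X,Y$ be pyramids of area at most $m$. Concatenating the factorizations \eqref{eq:forest} gives a pyramid $P=X\cdot T\cdot Y$ of area at most $3m$. Each $P$ arises at most six times. By Lemma~\ref{lem:cut}:
\[f(T)^2\leq C\bigl(f(P)^2+f(X)^2+f(Y)^2+\dfc(P)^2\bigr).\]
Multiply by $t^{|P|}$ and sum. The right-hand side gives $O(m^{3/2})$, and the pairs $(X,Y)$ have mass at least $cm$. So these $T$ contribute $O(\sqrt m)$. We then sum over the powers of two $m\leq2n$.
\end{proof}

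Let $T$ be a uniform half-pyramid of area $n$. Fix a small $\varepsilon>0$, let $k=\lceil\varepsilon\sqrt n\rceil$, and choose an independent uniform integer $j\in(k,2k]$. If $T$ meets column $j$, write $T=X\cdot Y$, where $Y$ is the cone of the lowest piece of that column. Here, $X$ is any half-pyramid of width $j$, and $Y$ is any pyramid of area $n-|X|$ with $J(Y)\leq j+1$. By Lemma~\ref{lem:mass}, a given $X$ of width $j$ and area at most $\varepsilon n$ occurs with probability:
\[\frac{t^{|X|}}{kd_n}\sum_{i\leq j+1}d_{n-|X|,i}=t^{|X|}\,\frac{(j+1)(j+2)}{2k}\,\bigl(1+O(\varepsilon)+o(1)\bigr).\]
The half-pyramids of width $j$ have mass $2/((j+1)(j+2))$. Those of area above $\varepsilon n$ have total mass $O((\varepsilon n)^{-1/2})$. So the event $\mathcal E$ that $X$ is defined and $|X|\leq\varepsilon n$ has probability $1-O(\sqrt\varepsilon)-o(1)$. Also, Lemma~\ref{lem:small} gives $\E[f(X)^2;\mathcal E]=O(\varepsilon n)$.

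On $\mathcal E$, the ratio $j/\sqrt{|Y|}$ stays in a compact subset of $(0,\infty)$. By Lemma~\ref{lem:indep}, the law of $f(Y)/\sqrt{|Y|}$ given $X$ tends to that of $\sigma\cN$, uniformly in $X$. By Lemma~\ref{lem:cut} and Theorem~\ref{thm:cut}, $f(T)-f(X)-f(Y)$ is $o(\sqrt n)$ in probability. Letting $n\to\infty$ and then $\varepsilon\to0$, we find that $f(T)/\sqrt n$ tends to $\sigma\cN$.

All pieces of $Y$ have height at least $k$ in $T$. The conclusion therefore persists if the law of $T$ is weighted by a bounded density that depends only on a fixed number of bottom rows.

For a general source, choose a half-pyramid $B=\{0\leq x\leq y-y_0,\ y\leq y_1\}$ containing $S$. As in Section~\ref{sec:sources}, the law of $A_n\cup B$, restricted to each possible area, has a bounded density with respect to the uniform half-pyramid. This density depends only on the rows $y\leq y_1+2$. Statement (i) is thus proved on the half lattice.

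\subsection{Positivity of the variance and local limit theorem}

We use local switches, in the spirit of pattern theorems \cite{kesten,madras}, to extract a binomial part from $F$, as in McDonald's method \cite{mcdonald}.

If $F(P)-F(P')$ is bounded over pyramids of equal area, then clearly $\sigma=0$. Otherwise, as $F(\Sigma\circ W)=F(W)+O(1)$, there are pyramids $W_1,W_2$ of equal area such that:
\[b=F(\Sigma\circ W_1)-F(\Sigma\circ W_2)\neq0.\]
Consider any such pair. If $F$ is aperiodic, we take $b=1$.

Let $\Omega$ be the diamond $0\leq y\pm x\leq4m$, and $\partial\Omega$ the set of vertices on its boundary. For $i=1,2$, define the pyramid:
\[V_i=\partial\Omega\cup\bigl((-m,m)+\Sigma\circ W_i\bigr).\]
We fix $m$ so large that the copy of $W_i$ lies inside $\Omega$, at sup-distance more than $r$ from $\partial\Omega$, and that the interior sites of $V_i$ are adjacent to one side of $\Omega$ only. A \emph{chamber} of an animal is a translate of $\Omega$ on which the animal coincides with the translate of $V_1$ or $V_2$. The number $N$ of chambers is a local parameter.

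\emph{There are many chambers.} Given a pyramid $P$ with a marked piece $u$, write $P=K\cdot R$, where $K$ is the ideal generated by $u$. Form the pyramid $[(K\circ V_1)\cdot R]$. The sites of $K$ are lower than the inserted diamond, and the pieces of $R$ that fall in its columns land above it. So this diamond is a chamber. As $K\circ V_1$ has $O(1)$ maximal pieces, we have an $O(1)$-to-one map to pyramids of area $|P|+O(1)$ with a marked chamber.

It follows that the constant $\mu$ of the parameter $N$ is positive. By statement (ii) and Markov's inequality, $\Prob(N(P_n)<cn)$ is negligible for some $c>0$. The same holds for $A_n$, on the full or half lattice, since the law of $A_n\cup B$ is at most $Cn$ times the sum of the laws of $P_n,\dots,P_{n+|B|}$.

\emph{Chambers can be switched independently.} Distinct chambers have disjoint interiors. Otherwise, the boundary of one would cross the interior of the other and join two of its sides. Hence, exchanging $V_1$ and $V_2$ in a chamber leaves the set of chambers unchanged. Ignore the $O(1)$ chambers that meet $S$. Each exchange then gives an animal with the same source and area, and changes $F$ by $\pm b$.

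Given the positions of the chambers and the sites outside them, $F(A_n)$ is therefore a constant plus $b$ times a binomial variable of parameters $N-O(1)$ and $1/2$. Its variance is at least $cn$, so $\sigma>0$ by (ii). This proves (iii).

If $F$ is aperiodic, we also get, for $|\theta|\leq\pi$:
\[\bigl|\E e^{i\theta F(A_n)}\bigr|\leq e^{-c'n\theta^2}+\Prob(N(A_n)<cn).\]
Statement (iv) follows from (i) by Fourier inversion and dominated convergence. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}

\subsection{Site perimeter, adjacent sites and loops}

\begin{corollary}
On both lattices, each of $p$, $j$ and $\ell$ satisfies the central and local limit theorems of Theorem~\ref{thm:main}, with $\sigma>0$. The three parameters are jointly asymptotically normal. Their constants $\mu$ are:
\[\begin{array}{l|ccc}
&p&j&\ell\\\hline
\text{square}&3/4&1/4&1/9\\
\text{triangular}&4/5+\omega&1/5&1/20
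\end{array}\]
where $\omega$ is the limiting proportion of sites $(x,y)$ such that both vertices $(x\pm1,y+1)$ are vacant.
\end{corollary}

\begin{proof}
Let $P$ be a pyramid, and let $N_0(P)$ be the number of its sites whose two diagonal children are vacant. Counting the vertices that are children of a site gives:
\[p(P)=|P|+1-j(P),\qquad p(P)=|P|+1-j(P)+N_0(P),\]
on the square and triangular lattices respectively.

We check aperiodicity. For $j$, and for $p$ on the square lattice, compare $\{(0,0),(\pm1,1)\}$ with a path of three sites. For $\ell$, compare $\{(0,0),(\pm1,1),(0,2)\}$ with a path of four sites. For $p$ on the triangular lattice, compare $\{(0,0),(0,2)\}$ with $\{(0,0),(1,1)\}$.

Linear combinations of local parameters are local, so joint normality follows by the Cram\'er--Wold device. The rational values in the table are Bacher's \cite[Section~5]{bacher}, and $\omega$ is the constant $\mu$ of $N_0$.
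\end{proof}

Since $a(n)\sim3^n/\sqrt{3\pi n}$ on the square lattice, this proves \eqref{eq:intro}.

\subsection{The animal seen from a uniform site}

The last corollary settles the existence part of the question raised in \cite[Section~1.2]{hms}.

\begin{corollary}
On each of the two lattices, there is a random set $A_\infty$ of vertices with the following property. For every source, on the full or half lattice, and for all finite sets of vertices $\Pi\subseteq W$, we have in probability:
\[\frac1n\,\#\bigl\{v\in A_n:(A_n-v)\cap W=\Pi\bigr\}\longrightarrow\Prob(A_\infty\cap W=\Pi).\]
In particular, $A_n$ seen from a uniform site converges locally in law to $A_\infty$.
\end{corollary}

\begin{proof}
The count on the left is a local parameter. By Theorem~\ref{thm:main}, its ratio to $n$ converges in probability to a constant, which depends neither on the source nor on the wall. As $W$ varies, these constants form a consistent family of probability distributions. Kolmogorov's extension theorem provides $A_\infty$.
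\end{proof}

\end{document}
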